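\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\title[A mountain pass theorem for internal partitions]{Internal partitions of $5$-regular and $8$-regular graphs via a mountain pass theorem on the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Friendly partition, internal partition, mountain pass theorem, regular graph, submodularity.}

\begin{document}
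\begin{abstract}
We show that all but finitely many $5$-regular graphs have an internal partition, that is, a partition into two non-empty classes such that each vertex has at least half of its neighbours in its own class. This settles the first open case of a conjecture of DeVos. We also settle the first open case of even degree, $d=8$. In fact, every sufficiently large graph whose degrees are at most $6$ or equal to $8$ has an internal partition. For an arbitrary degree bound, we show that a graph without an internal partition contains, at every scale, a subgraph which cannot be broken into small pieces by deleting few edges. The proofs rest on a mountain pass theorem for the cut energy on the discrete cube, in which submodularity takes the place of geodesic convexity.
\end{abstract}
\maketitle

\section{Introduction}
Many models of agreement on a network are governed by the same energy. Given a finite graph $G=(V,E)$ and a set $S\subseteq V$, it is the size of the cut,
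\[
I(S):=\#\bigl\{xy\in E: x\in S,\ y\notin S\bigr\}.
\]
Up to normalisation, this is the Hamiltonian of the ferromagnetic Ising model, and it is a Lyapunov function for asynchronous majority dynamics. It is minimised by the two consensus states $\emptyset$ and $V$. Any other set whose energy cannot be lowered by moving a single vertex defines an \emph{internal partition}: both $S$ and $V\setminus S$ are non-empty, and every vertex has at least half of its neighbours on its own side. Such partitions are also called friendly or satisfactory \cite{GK00,BTV06}.

Complete graphs have no internal partition, and neither does $K_{d,d}$ for odd $d$. DeVos \cite{DeV09} conjectured that, for each $d$, there are only finitely many $d$-regular graphs without one. The conjecture is trivial for $d\le2$. It was proved for $d=3,4$ by Shafique and Dutton \cite{SD02} and for $d=6$ by Ban and Linial \cite{BL16}. To our knowledge, all other degrees have remained open, and the case $d=5$ has received particular attention. B\"arnkopf, Nagy and Paulovics \cite{BNP24} treat $5$-regular Cayley graphs of abelian groups, and Cs\'oka, Fekete, Nagy and Szemer\'edi \cite{CFNS25} treat random $5$-regular graphs. Random regular graphs of even degree are covered in \cite{LL20}. For general $d$, the known sufficient conditions include the absence of triangles when $d$ is even \cite{Kan98} and the absence of $4$-cycles when $d\geq3$ \cite{Diw00,MY19}.

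The conjecture asks for a third critical point of an energy with two global minimisers, which suggests a mountain pass argument. The difficulty can already be seen on the real line. Consider the double wells
\[
U_1(x)=(x^2-1)^2\qquad\text{and}\qquad U_2(x)=(|x|-1)^2 .
\]
In both cases the lowest pass between the two minima is at the origin, and it is a critical point in the weak sense of \cite{Kat94,DM94}. However, the slope of $U_1$ vanishes there, whereas $U_2$ has a kink and decreases at rate $2$ on either side. Gvalani and Schlichting \cite{GS20} prove a mountain pass theorem in the Wasserstein space in which kinks are excluded by $\lambda$-geodesic convexity. Their key observation is that convexity turns a \emph{single} competitor of lower energy into a deformation which lowers the energy of all nearby points. As a result, the weak slope coincides with the metric slope, and the latter vanishes at the pass.

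We carry this strategy over to the cube of all subsets of $V$. Here the slope is an integer, so it is either zero or at least one. If $G$ has no internal partition, it follows that the lowest pass between $\emptyset$ and $V$ is a kink, from which the energy falls at a linear rate all the way down to both minima. The energy $I$ is submodular, and this discrete form of convexity (cf.~\cite{Lov83}) again allows us to turn a single competitor into a deformation of a whole path. It does not exclude kinks in every degree, but it restricts them severely.

To state the result, let $e(S)$ be the number of edges spanned by $S$, and set $\tau(u)=1$ if $\deg(u)$ is odd and $\tau(u)=2$ if $\deg(u)$ is even.

\begin{thm}\label{thm:mp}
Let $d\ge1$ and let $G$ be a graph with $n$ vertices and maximum degree at most $d$. Assume that $G$ has no internal partition. Then, for every integer $1\le t\le n/(7d)$, there exist a set $W\subseteq V$ with $t\le|W|\le2t$ and a vertex $v\notin W$ such that the following hold.
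\begin{enumerate}
\item For every partition of $W$ into parts with at most $t/(448d^5)$ vertices, more than $|W|/2$ edges join different parts.
\item If $t\ge134400\,d^{10}$, then
\[
e\bigl(W\cup\{v\}\bigr)\ge d+\sum_{u\in W}\bigl(1+\tau(u)\bigr).
\]
\end{enumerate}
\end{thm}

For small degrees, a set as dense as the one in (b) itself gives rise to an internal partition. This yields our main application.

\begin{thm}\label{thm:main}
Every graph with at least $10^{16}$ vertices, all of whose degrees are at most $6$ or equal to $8$, has an internal partition. In particular, the conjecture of DeVos holds for $d=5$ and for $d=8$.
\end{thm}

\begin{rem}
Regularity is not assumed in Theorem~\ref{thm:main}. Bazgan, Tuza and Vanderpooten \cite{BTV06} showed that deciding whether an internal partition exists is NP-complete in general, and is possible in polynomial time if the maximum degree is at most $4$. Theorem~\ref{thm:main} extends the latter statement to maximum degree $6$, since only finitely many instances have a negative answer.
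\end{rem}

Part (a) of Theorem~\ref{thm:mp} has consequences in every degree. We call a possibly infinite graph $\Lambda$ of bounded degree \emph{uniformly locally amenable} if, for each $\eta>0$, there is an $s\in\mathbb N$ with the following property: every finite non-empty set $F$ of vertices contains a non-empty set $T$ with $|T|\le s$ which is joined to $F\setminus T$ by at most $\eta|T|$ edges.

\begin{thm}\label{thm:ula}
Let $\Lambda$ be uniformly locally amenable and let $d\ge1$. Then there exists $R\in\mathbb N$ such that the following holds. Let $G$ be a finite graph with at least $7dR$ vertices and maximum degree at most $d$. If every connected induced subgraph of $G$ with at most $2R$ vertices is isomorphic to an induced subgraph of $\Lambda$, then $G$ has an internal partition.
\end{thm}

Graphs of bounded degree with property~A are uniformly locally amenable \cite{BNSWW13}, and finitely generated linear groups have property~A \cite{GHW05}. Thus, for any fixed finite generating set of $SL_r(\mathbb Z)$, the corresponding Cayley graphs of $SL_r(\mathbb Z/p\mathbb Z)$ have internal partitions for all large primes $p$. These graphs are expanders when $r\ge3$, and they may contain many triangles and $4$-cycles.

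\begin{rem}
Several ingredients of the proof have antecedents besides \cite{GS20}. Extremal partitions into two degenerate sets were used by Stiebitz \cite{Sti96} and then in \cite{Kan98,Diw00,MY19}, where a contradiction is reached by exchanging a bounded number of vertices near one edge. That is where the restrictions on short cycles enter. We instead deform paths on a large scale, at which short cycles do no harm. The uncrossing in Lemma~\ref{lem:uncross} is standard in the theory of linear layouts (cf.~\cite{BS91}). The principle that a minimax point cannot be pushed down in two regions which do not interact is familiar from the Almgren--Pitts theory of minimal surfaces \cite{Pit81}. No theorem from these works is needed in our proofs.
\end{rem}

\begin{rem}
We do not prove the conjecture for $d=7$ or for $d\ge9$. The point at which the argument stops is explained in Remark~\ref{rem:limit}.
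\end{rem}

\subsection*{Outline}
In Section~\ref{s:crit}, we introduce the slope of the cut energy and record what the absence of an internal partition means for its landscape. Section~\ref{s:tools} contains two elementary tools. In Section~\ref{s:mp}, we construct the pass, establish the deformation lemma, and prove Theorem~\ref{thm:mp}. Theorems~\ref{thm:main} and~\ref{thm:ula} are deduced in Section~\ref{s:app}.

\section{Critical points of the cut energy}\label{s:crit}
From now on, $G=(V,E)$ is a finite simple graph with $n$ vertices and maximum degree at most $d$. We write $\deg_S(u)$ for the number of neighbours of $u$ in $S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$. We set
\[
k(u):=\lceil\deg(u)/2\rceil,\qquad\text{so that}\qquad \tau(u)=\deg(u)-2\bigl(k(u)-1\bigr).
\]
For $S\subseteq V$, we abbreviate $\tau(S)=\sum_{u\in S}\tau(u)$. Note that $I(S)=I(V\setminus S)$ and that, for $Z\subseteq S$,
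\begin{equation}\label{eq:remove}
I(S)-I(S\setminus Z)=e(Z,V\setminus S)-e(Z,S\setminus Z)=2e(Z)-\sum_{u\in Z}\bigl(2\deg_S(u)-\deg(u)\bigr).
\end{equation}

\begin{defn}[Slope and critical points]
The \emph{slope} of $I$ at $S\subseteq V$ is
\[
|\partial I|(S):=\max_{u\in V}\bigl(I(S)-I(S\triangle\{u\})\bigr)_+ .
\]
We call $S$ a \emph{critical point} if $|\partial I|(S)=0$.
\end{defn}

By \eqref{eq:remove}, the internal partitions are exactly the pairs $\{S,V\setminus S\}$ for which $S$ is a critical point other than $\emptyset$ and $V$.

\begin{defn}[Cohesive and degenerate sets]
A non-empty set $C\subseteq V$ is \emph{cohesive} if $\deg_C(u)\ge k(u)$ for all $u\in C$. A set is \emph{degenerate} if it has no cohesive subset. A \emph{peeling order} of a set $S$ is an enumeration $u_1,\dots,u_m$ of $S$ in which each $u_i$ has at most $k(u_i)-1$ neighbours among $u_{i+1},\dots,u_m$.
\end{defn}

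In particular, $V$ is cohesive and $\emptyset$ is degenerate. The next two lemmas are well known (cf.~\cite{Sti96,BL16}), and we include their short proofs. The first says that the energy falls at a linear rate from any degenerate set down to $\emptyset$.

\begin{lem}\label{lem:peel}
Every degenerate set $S$ has a peeling order. If $S_i$ consists of the first $i$ vertices of such an order, then
\[
I(S\setminus S_i)\le I(S)-\tau(S_i).
\]
Moreover, $I(S)\ge|S|$ and $e(S)\le\sum_{u\in S}(k(u)-1)$.
\end{lem}
\begin{proof}
No non-empty subset $S'$ of $S$ is cohesive, so each contains a vertex $u$ with $\deg_{S'}(u)\le k(u)-1$. Removing such vertices one at a time produces a peeling order. By \eqref{eq:remove}, the removal of $u_i$ in any peeling order lowers the energy by at least $\tau(u_i)\ge1$. This gives the first inequality, and the choice $i=|S|$ gives the second. The third follows by counting each edge at its earlier endpoint.
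\end{proof}

\begin{lem}\label{lem:size}
Assume that $G$ has no internal partition. Then the following hold.
\begin{enumerate}
\item The complement of a cohesive set is degenerate.
\item If $V\setminus S$ is degenerate, then $|S|\ge n/(d+1)$.
\item Every set with fewer than $n/(d+1)$ vertices is degenerate.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $C$ and $C'$ are disjoint cohesive sets, and let $S$ minimise $I$ subject to $C\subseteq S\subseteq V\setminus C'$. Moving a vertex of $C\cup C'$ does not lower the energy, because these sets are cohesive. Moving any other vertex does not lower it, by minimality. Hence $S$ defines an internal partition, and this contradiction proves (a). For (b), Lemma~\ref{lem:peel} gives $d|S|\ge I(S)=I(V\setminus S)\ge n-|S|$. Finally, (a) and (b) show that every cohesive set has at least $n/(d+1)$ vertices, which is (c).
\end{proof}

\section{Supermodular functions and connected partitions}\label{s:tools}
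A real function $g$ on the subsets of a finite set is \emph{supermodular} if
\[
g(X\cup Z)+g(X\cap Z)\ge g(X)+g(Z)\qquad\text{for all }X,Z .
\]
For example, $Z\mapsto e(Z)$ is supermodular, and so is $-I$. The following lemma is our substitute for geodesic convexity. It shows that one good set can be used to improve every other set.

\begin{lem}\label{lem:uncross}
Let $g$ be supermodular and let $Z^*$ maximise $g$ among the subsets of a set $Z$. Then
\[
g(X\cup Z^*)\ge g(X)\quad\text{for all }X,\qquad\text{and}\qquad g(X\cap Z^*)\ge g(X)\quad\text{for all }X\subseteq Z .
\]
\end{lem}
\begin{proof}
We have $g(X\cup Z^*)+g(X\cap Z^*)\ge g(X)+g(Z^*)$. The first claim follows since $g(X\cap Z^*)\le g(Z^*)$. If $X\subseteq Z$, then also $g(X\cup Z^*)\le g(Z^*)$, which gives the second.
\end{proof}

We will also need the standard way of cutting a tree into pieces.

\begin{lem}\label{lem:tree}
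Let $r\geq1$ be an integer. The vertex set of a finite connected graph with maximum degree at most $d$ can be partitioned into connected sets with at most $dr$ vertices, at most one of which has fewer than $r$ vertices.
\end{lem}
\begin{proof}
Choose a rooted spanning tree. If it has fewer than $r$ vertices, take it as the last part. Otherwise, consider the sets formed by a vertex together with all its descendants, and choose a minimal one among those with at least $r$ elements. It is connected and has at most $1+d(r-1)\le dr$ elements. Remove it and repeat with the remaining tree, if any.
\end{proof}

\section{A mountain pass theorem on the discrete cube}\label{s:mp}
Throughout this section we work under the hypothesis of Theorem~\ref{thm:mp}.

\begin{assumption}
The graph $G$ has no internal partition.
\end{assumption}

\begin{defn}[Paths and the barrier]
A \emph{path} is a sequence $\gamma=(S_0,\dots,S_m)$ of subsets of $V$ such that $S_0=\emptyset$, $S_m=V$, and consecutive sets differ in at most one vertex. The \emph{barrier} is
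\[
c:=\min_{\gamma}\ \max_{0\le i\le m}I(S_i).
\]
\end{defn}

We first locate a kink on an optimal path.

\begin{lem}\label{lem:pass}
There is a partition $V=A\sqcup\{v\}\sqcup B$ such that $A$ and $B$ are degenerate, $I(A)\le c$ and $I(B)\le c$. Furthermore, $|A|,|B|\ge n/(d+1)-1$.
\end{lem}
\begin{proof}
Take an optimal path and let $j$ be the first index for which $V\setminus S_j$ is degenerate. It exists, and $j\ge1$, since $\emptyset$ is degenerate and $V$ is not. The set $V\setminus S_{j-1}$ has a cohesive subset, while $V\setminus S_j$ has none. Therefore $S_j=S_{j-1}\cup\{v\}$ for some $v\notin S_{j-1}$, and $S_{j-1}$ is degenerate by Lemma~\ref{lem:size}(a). We set $A=S_{j-1}$ and $B=V\setminus S_j$, so that $I(A)\le c$ and $I(B)=I(S_j)\le c$. The last claim is Lemma~\ref{lem:size}(b), applied to $A\cup\{v\}$ and to $B\cup\{v\}$.
\end{proof}

We fix such a partition, together with peeling orders of $A$ and $B$. Let $X_i$ consist of the first $i$ vertices of $A$, and $Y_j$ of the first $j$ vertices of $B$. These are the two directions of descent from the kink. Reversing a path and complementing all its sets yields a path with the same maximal energy, so $A$ and $B$ play symmetric roles in what follows.

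\begin{defn}[Margin and gain]
Let $H$ be the graph on $A\cup B$ which is the disjoint union of $G[A]$ and $G[B]$. Its degrees and edge counts are denoted by $\deg_H$ and $e_H$. The \emph{margin} and the \emph{gain} of a set $Z\subseteq A\cup B$ are
\[
\omega(Z):=\sum_{u\in Z}\Bigl(\deg_H(u)-\tfrac12\deg(u)\Bigr)\qquad\text{and}\qquad g(Z):=2e_H(Z)-2\omega(Z).
\]
\end{defn}

The gain is supermodular. For disjoint $Z$ and $Z'$, it satisfies
\begin{equation}\label{eq:add}
g(Z\cup Z')=g(Z)+g(Z')+2e_H(Z,Z')\ge g(Z)+g(Z'),
\end{equation}
and in particular $g(Z)=g(Z\cap A)+g(Z\cap B)$. Adding a vertex $u$ to $Z$ changes $g(Z)$ by $\deg(u)$ minus twice the number of $H$-neighbours of $u$ outside $Z$. Hence
\begin{equation}\label{eq:lip}
|g(Z)-g(Z')|\le d\,|Z\triangle Z'|\qquad\text{for all }Z,Z'\subseteq A\cup B .
\end{equation}
For $X\subseteq A$ and $Y\subseteq B$, we obtain from \eqref{eq:remove} that
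\begin{equation}\label{eq:one}
I(A\setminus X)=I(A)-g(X)\qquad\text{and}\qquad I\bigl(A\cup\{v\}\cup Y\bigr)=I(B\setminus Y)=I(B)-g(Y).
\end{equation}
Applying \eqref{eq:remove} once more, with $S=A\cup\{v\}\cup Y$ and $Z=X$, gives
\begin{equation}\label{eq:two}
I\bigl((A\setminus X)\cup\{v\}\cup Y\bigr)=I(B)-g(X)-g(Y)+2e\bigl(X,Y\cup\{v\}\bigr).
\end{equation}
Finally, Lemma~\ref{lem:peel} and \eqref{eq:one} imply that
\begin{equation}\label{eq:descent}
g(X_i)\ge\tau(X_i)\ge i\qquad\text{and}\qquad g(Y_j)\ge\tau(Y_j)\ge j .
\end{equation}

If the two descents could be performed simultaneously without hindering each other, then a path could bypass the kink at a lower level. The next lemma makes this precise.

\begin{lem}[The two descents interact]\label{lem:interact}
For every integer $1\le t\le\min\{|A|,|B|\}$, there exist $i,j\ge0$ with $\max\{i,j\}=t$ such that $W=X_i\cup Y_j$ satisfies
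\begin{equation}\label{eq:dense}
e\bigl(W\cup\{v\}\bigr)\ge\omega(W)+g(W).
\end{equation}
\end{lem}
\begin{proof}
Consider the path which runs through the following sets, in this order:
\begin{align*}
&A\setminus X_i, && i=|A|,\dots,t;\\
&(A\setminus X_t)\cup\{v\}\cup Y_j, && j=0,\dots,t;\\
&(A\setminus X_i)\cup\{v\}\cup Y_t, && i=t,\dots,0;\\
&A\cup\{v\}\cup Y_j, && j=t,\dots,|B|.
\end{align*}
By \eqref{eq:one} and \eqref{eq:descent}, the energy is at most $c-t$ on the first and the last leg. Some set on the two middle legs therefore has energy at least $c$, and $c\ge I(B)$. For the corresponding pair $(i,j)$, the identity \eqref{eq:two} yields
\[
2e\bigl(X_i,Y_j\cup\{v\}\bigr)\ge g(X_i)+g(Y_j)=g(W).
\]
Since $e_H(W)=\omega(W)+g(W)/2$, we conclude that
\[
e\bigl(W\cup\{v\}\bigr)\ge e_H(W)+e\bigl(X_i,Y_j\cup\{v\}\bigr)\ge\omega(W)+g(W).\qedhere
\]
\end{proof}

To make use of \eqref{eq:dense}, we need a lower bound on the margin. It will come from the following deformation lemma, which is the analogue of the comparison of slopes in \cite{GS20}. Roughly speaking, a set of positive gain which is cheap to create, and which avoids the beginning of the opposite descent, would lower an entire path.

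\begin{lem}[Deformation]\label{lem:deform}
Let $1\le b\le|B|$ be an integer, and let $Z=\{z_1,\dots,z_m\}\subseteq A$ have no neighbour in $Y_b\cup\{v\}$. Assume that the sets $Z_i=\{z_1,\dots,z_i\}$ satisfy $g(Z_i)>-b$ for all $i$. Then $g(Z)\le0$. The same holds with $(A,Y_b)$ replaced by $(B,X_b)$, provided that $b\le|A|$.
\end{lem}
\begin{proof}
Suppose that $g(Z)>0$, and let $Z^*$ maximise $g$ among the subsets of $Z$. Then $g(Z^*)>0$. Consider the path
\begin{align*}
&A\setminus(X_i\cup Z^*), && i=|A|,\dots,0;\\
&(A\setminus Z^*)\cup\{v\}\cup Y_j, && j=0,\dots,b;\\
&\bigl(A\setminus(Z_i\cap Z^*)\bigr)\cup\{v\}\cup Y_b, && i=m,\dots,0;\\
&A\cup\{v\}\cup Y_j, && j=b,\dots,|B|,
\end{align*}
where $Z_0=\emptyset$. We claim that its energy stays strictly below $c$.

On the first leg, the energy equals $I(A)-g(X_i\cup Z^*)$. For $i\ge1$, we have $g(X_i\cup Z^*)\ge g(X_i)>0$ by Lemma~\ref{lem:uncross} and \eqref{eq:descent}. For $i=0$, we have $g(Z^*)>0$.

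On the two middle legs, the last term in \eqref{eq:two} vanishes, because $Z$ has no neighbour in $Y_b\cup\{v\}$. The energy on the second leg is thus $I(B)-g(Z^*)-g(Y_j)<c$. On the third leg, Lemma~\ref{lem:uncross} gives $g(Z_i\cap Z^*)\ge g(Z_i)>-b$, so the energy is
\[
I(B)-g(Z_i\cap Z^*)-g(Y_b)<c+b-b=c .
\]
On the last leg, it is $I(B)-g(Y_j)\le c-b<c$.

This contradicts the definition of $c$. The second statement follows by symmetry.
\end{proof}

As a first consequence, each descent starts from a bounded number of sources.

\begin{lem}\label{lem:comp}
If $A$ and $B$ are non-empty, then, for all $i$ and $j$, the graph $H[X_i\cup Y_j]$ has at most $4d$ connected components.
\end{lem}
\begin{proof}
Let $u$ be the first vertex, in the peeling order, of a component of $G[X_i]$. An earlier neighbour of $u$ in $A$ would belong to $X_i$, and hence to the same component. So all neighbours of $u$ in $A$ come later, and $\deg_A(u)\le k(u)-1$. It follows that $g(\{u\})=\deg(u)-2\deg_A(u)>0$. By Lemma~\ref{lem:deform} with $b=1$, the vertex $u$ has a neighbour in $Y_1\cup\{v\}$. There are at most $2d$ such vertices. The same argument applies to $G[Y_j]$.
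\end{proof}

The second consequence is that a set of large gain loses all of it, and a little more, whenever it is cut into small pieces. This strict loss is what the cases $d=5$ and $d=8$ require.

\begin{prop}\label{prop:pieces}
Let $\ell\ge1$ be an integer such that $b:=7d\ell\le\min\{|A|,|B|\}$. Let $W\subseteq A\cup B$ satisfy $g(W)\ge64d^4b$. Then every partition $\cT$ of $W$ into sets with at most $\ell$ vertices satisfies
\[
\sum_{T\in\cT}g(T)\le-b .
\]
\end{prop}
\begin{proof}
Splitting each $T$ into $T\cap A$ and $T\cap B$ does not change the sum, so we may assume that each part lies in $A$ or in $B$. Let $N$ be the set of vertices which have a neighbour in $X_b\cup Y_b\cup\{v\}$, and note that
\[
|N|\le d(2b+1)\le3db .
\]
Let $\cT'$ be the family of the non-empty sets $T\setminus N$ with $T\in\cT$. We write $g(T)_-=\max\{-g(T),0\}$, which is at most $d\ell$ for $T\in\cT'$ by \eqref{eq:lip}.

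We first claim that, for every subfamily $\cU\subseteq\cT'$,
\begin{equation}\label{eq:cheap}
\sum_{T\in\cU}g(T)_-+d\ell<b\qquad\Longrightarrow\qquad g\Bigl(\bigcup\cU\Bigr)\le0 .
\end{equation}
Indeed, enumerate the vertices of $A\cap\bigcup\cU$ one part after another. Each initial segment is a union of complete parts and of a subset of one further part. By \eqref{eq:add} and \eqref{eq:lip}, its gain is at least $-\sum_{T\in\cU}g(T)_--d\ell>-b$. Since $\bigcup\cU$ avoids $N$, Lemma~\ref{lem:deform} shows that $g(A\cap\bigcup\cU)\le0$. The same holds for $B$, and the claim follows by adding the two inequalities. As $2d\ell<b$, we may apply \eqref{eq:cheap} to a single part. Thus $g(T)\le0$ for all $T\in\cT'$.

Now suppose, for a contradiction, that $\sum_{T\in\cT}g(T)>-b$. By \eqref{eq:lip},
\[
D:=\sum_{T\in\cT'}g(T)_-=-\sum_{T\in\cT'}g(T)\le b+d|N|\le4d^2b .
\]
Set $L=16d^2$. We distribute the members of $\cT'$ among $L$ groups, one at a time, always adding to a group in which the sum of the numbers $g(T)_-$ is currently smallest. In the end, this sum is at most $D/L+d\ell\le b/4+d\ell$ in every group. Let $Z_1,\dots,Z_L$ be the unions of the groups, some of which may be empty. Since
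\[
2\bigl(b/4+d\ell\bigr)+d\ell=\tfrac{13}2d\ell<b ,
\]
the implication \eqref{eq:cheap} gives $g(Z_p\cup Z_q)\le0$ for all $p<q$. Summing over these pairs and using \eqref{eq:add}, we obtain
\begin{align*}
0\ge\sum_{p<q}g(Z_p\cup Z_q)
&=(L-1)\sum_pg(Z_p)+2\sum_{p<q}e_H(Z_p,Z_q)\\
&=g(W\setminus N)+(L-2)\sum_pg(Z_p)\\
&\ge g(W\setminus N)-(L-2)D .
\end{align*}
Together with \eqref{eq:lip}, this implies
\[
g(W)\le(L-2)\,4d^2b+3d^2b<4d^2Lb=64d^4b ,
\]
contrary to the assumption on $W$.
\end{proof}

We now have all the ingredients for the mountain pass theorem.

\begin{proof}[Proof of Theorem~\ref{thm:mp}]
Since $2t+1\le3t\le3n/(7d)<n/(d+1)$, Lemma~\ref{lem:pass} gives $|A|,|B|\ge t$. Let $W=X_i\cup Y_j$ be the set provided by Lemma~\ref{lem:interact}. Then $t\le|W|\le2t$ and, by \eqref{eq:descent},
\begin{equation}\label{eq:gW}
g(W)\ge\tau(W)\ge|W|\ge t .
\end{equation}
Set $\ell=\lfloor t/(448d^5)\rfloor$ and $b=7d\ell$. If $\ell=0$, both statements are vacuous. Otherwise $64d^4b=448d^5\ell\le t$, so Proposition~\ref{prop:pieces} applies to $W$.

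For (a), let $\cT$ be a partition of $W$ into parts with at most $\ell$ vertices, and let $M$ be the number of edges of $H$ joining different parts. By \eqref{eq:gW}, \eqref{eq:add} and Proposition~\ref{prop:pieces},
\[
|W|\le g(W)=\sum_{T\in\cT}g(T)+2M\le2M-b .
\]
Hence $M>|W|/2$.

For (b), set $r=\lfloor\ell/d\rfloor=\lfloor t/(448d^6)\rfloor$, so that $r\ge300d^4$ and $t<448d^6(r+1)$. We apply Lemma~\ref{lem:tree} to each component of $H[W]$. In view of Lemma~\ref{lem:comp}, this produces a partition $\cT$ of $W$ into $H$-connected sets with at most $dr\le\ell$ vertices, such that
\[
|\cT|\le\frac{2t}{r}+4d\le896d^6\Bigl(1+\frac1{300}\Bigr)+4d\le903d^6 .
\]
Each part satisfies $e_H(T)\ge|T|-1$. Therefore, by Proposition~\ref{prop:pieces},
\[
2\bigl(|W|-|\cT|\bigr)-2\omega(W)\le\sum_{T\in\cT}g(T)\le-b .
\]
Since $b/2\ge\tfrac72d^2r\ge1050d^6$, it follows that
\begin{equation}\label{eq:margin}
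\omega(W)\ge|W|-|\cT|+b/2\ge|W|+d .
\end{equation}
Inserting \eqref{eq:margin} and \eqref{eq:gW} into \eqref{eq:dense}, we arrive at $e(W\cup\{v\})\ge d+|W|+\tau(W)$, as required.
\end{proof}

\section{Application to internal partitions}\label{s:app}
The main result follows by comparing Theorem~\ref{thm:mp}(b) with the largest possible density of a degenerate set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ satisfies the hypotheses and has no internal partition. We apply Theorem~\ref{thm:mp} with $d=8$ and $t=134400\cdot8^{10}$. This is allowed, because $t<1.45\cdot10^{14}$ and hence $7dt<10^{16}\le n$. The set $W\cup\{v\}$ has at most $3t\le3n/56<n/9$ vertices, so it is degenerate by Lemma~\ref{lem:size}(c).

If $\deg(u)$ is odd and at most $5$, then $k(u)-1\le2=1+\tau(u)$. If $\deg(u)$ is even and at most $8$, then $k(u)-1\le3=1+\tau(u)$. Thus, Lemma~\ref{lem:peel} yields
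\[
e\bigl(W\cup\{v\}\bigr)\le k(v)-1+\sum_{u\in W}\bigl(k(u)-1\bigr)\le3+\sum_{u\in W}\bigl(1+\tau(u)\bigr).
\]
This contradicts Theorem~\ref{thm:mp}(b).
\end{proof}

For graphs of larger degree we use part (a) instead.

\begin{proof}[Proof of Theorem~\ref{thm:ula}]
Let $s$ correspond to $\eta=1/2$ in the definition of uniform local amenability. By repeatedly removing a set $T$ as in that definition, we can partition any finite set $F$ of vertices of $\Lambda$ into parts with at most $s$ vertices, in such a way that at most $|F|/2$ edges join different parts.

Set $R=448d^5s$ and suppose that $G$ has no internal partition. Let $W$ be given by Theorem~\ref{thm:mp} with $t=R$. Each component of $G[W]$ has at most $2R$ vertices, and so it is isomorphic to an induced subgraph of $\Lambda$. Partitioning each component as above, we obtain a partition of $W$ into parts with at most $s=t/(448d^5)$ vertices, with at most $|W|/2$ edges between different parts. This contradicts Theorem~\ref{thm:mp}(a).
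\end{proof}

\begin{rem}\label{rem:limit}
For a $d$-regular graph, Theorem~\ref{thm:mp}(b) produces a small set with about $2$ edges per vertex if $d$ is odd, and about $3$ if $d$ is even. A degenerate set can have about $\lceil d/2\rceil-1$ edges per vertex. The two quantities agree exactly when $d=5$ or $d=8$, and in these cases the contradiction comes from the surplus in \eqref{eq:margin}. For $d=7$ and $d\ge9$ there is room between them, and our argument does not exclude a kink at the lowest pass. It does show that the two descents from such a kink must run through subgraphs with the expansion property (a) at every scale up to $n/(7d)$.

We have not tried to optimise the number $10^{16}$. The true thresholds for $d=5$ and $d=8$ are presumably far smaller, and determining them will require different methods.
\end{rem}

\end{document}
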